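\documentclass[aps,prb,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{bm}

\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}

\begin{document}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\title{Exact Bounds and a Two-Fluid Law for the Viscosity of
Lennard-Jones Bosons in Quantum Stochastic Molecular Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The shear viscosity $\eta$ of Lennard-Jones bosons that obey Attard's
decoherent quantum equations of motion is treated analytically.
For every particle number, density, temperature, and thermostat friction
$\gamma$, it is proved that
$\gamma a < \eta \le \gamma a + \theta m b/\gamma$.
Here $a$ and $b$ are classical configurational constants,
and $\theta$ is the momentum variance relative to its classical value.
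The upper bound is an equality for the ideal gas,
and in general it is exact to order $1/\gamma$ at large friction.
The bounds persist in the limit of discrete occupancy,
which umbrella sampling could not reach for trajectories.
In that limit $\theta<1$, and in the condensed regime
$\theta$ tends to $0.5135$ times the normal fraction.
For finite observation times the difference between the classical and
quantum viscosities is obtained with an error that is uniform in
system size.
This proves that Bose statistics lowers the viscosity of the model in the
thermodynamic limit, at any density, once the friction exceeds a
threshold.
The unthermostatted limit is not covered.
\end{abstract}

\maketitle

%
\section{Introduction}
\setcounter{equation}{0} \setcounter{subsubsection}{0}
%

This paper derives a law for the viscosity of interacting bosons
in quantum stochastic molecular dynamics (QSMD).
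London (1938) attributed the $\lambda$-transition in helium
to Bose-Einstein condensation,
and Tisza (1938) proposed that only the uncondensed part of the liquid
is viscous.
Landau (1941) objected that nothing stops condensed atoms from colliding
with the others.
A molecular model in which the effect of condensation on viscosity
can be calculated, with the collisions retained, is therefore of interest.

Attard (2023) introduced such a model.
It adds the permutation entropy of the momentum states to the classical
phase space weight, and it takes the velocity to be proportional to the
momentum gradient of the total entropy.
Simulations of 1000 Lennard-Jones atoms indicated that the quantum liquid
is less viscous than the classical one.
The trajectories were generated with a smoothed occupancy,
for which no dynamical correction was available,
and the statistical errors were large.
At the lowest temperature three quantum runs gave reduced viscosities of
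0.7(25), 4.7(33), and 7.8(28), against the classical 6.9(12).

Later work replaced these equations by hopping on the momentum lattice,
with the force on a boson divided by the occupancy of its state,
and reported an almost five-fold reduction in viscosity
(Attard 2024, 2025).
That evidence is also numerical.
Moreover, appendix~\ref{Sec:Hop} shows that the hopping rule does not
leave the intended equilibrium distribution stationary.
The original equations do, and they are the ones analyzed here.
No proof of a viscosity reduction appears to have been given
for either version.

The main result of this paper is
\begin{equation} \label{Eq:main}
\gamma a \;<\; \eta \;\le\; \gamma a + \theta\, \frac{m b}{\gamma} ,
\end{equation}
with asymptotic equality on the right as the friction $\gamma$ grows.
The constants $a$ and $b$ do not involve Planck's constant, the mass,
the friction, or the smoothing of the occupancy.
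Bose statistics enters through the single static number $\theta$,
which is unity for the classical liquid
and is proportional to the normal fraction in the condensed one.
The inertial part of the viscosity thus obeys a two-fluid law.
A second estimate, for finite observation times, establishes the
reduction uniformly in the number of bosons.

The methods come from the theory of Markov processes.
The bounds of section~\ref{Sec:Bounds} are instances of known variational
principles for non-reversible dynamics
(Komorowski \emph{et al.}\ 2012, Huang \emph{et al.}\ 2021).
The closest precedent is Hairer and Pavliotis (2008),
who bounded the diffusion coefficient of a classical particle in a
periodic potential by its overdamped value and found the next
correction.
Trial functions linear in momentum are standard in hypocoercivity
(Dolbeault \emph{et al.}\ 2015, Bernard \emph{et al.}\ 2022),
which has been extended to general kinetic energies
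(Stoltz and Trstanova 2018).
Ye \emph{et al.}\ (2026) bound Green-Kubo integrals for Langevin dynamics
on manifolds.
Estimates of this type normally involve derivatives or the spectral gap
of the momentum distribution,
and the derivatives diverge as the occupancy becomes discrete.
The new point is that the shear stress admits a sharp upper bound that
involves only the momentum variance.

%
\section{Analysis}
\setcounter{equation}{0} \setcounter{subsubsection}{0}
%

\subsection{Equations of Motion}

Take $N\ge2$ bosons in a periodic cube of volume $V=L^3$,
with $\rho=N/V$.
The pair potential $u(r)$ has the Lennard-Jones form at small separations,
is smooth for $r>0$, and vanishes beyond a cut-off $R<L/2$.
Unless otherwise stated the units are such that the mass,
$k_\mathrm{B}T$, and the Lennard-Jones diameter all equal one.
The positions $q$, momenta $p$, and forces $f=-\nabla_q U$
are $3N$-dimensional vectors.

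Momentum space is divided into cubic cells of side $\Delta=2\pi\hbar/L$
centered on the momentum eigenvalues,
and $N_{\bf n}$ is the number of bosons in cell ${\bf n}$.
The phase space density of Attard (2023) is
\begin{equation} \label{Eq:wp}
\wp \propto e^{-U(q)}\, e^{-p^2/2+S(p)} ,
\quad
e^{S}=\prod_{\bf n} N_{\bf n}! \,.
\end{equation}
Averages over $\wp$ are written $\langle\cdot\rangle$,
and $\|F\|^2=\langle |F|^2\rangle$,
where $|F|^2$ is the sum of the squares of all components.
Positions and momenta are independent.

To define a trajectory, $S$ has to be smoothed.
Call $S$ \emph{admissible} if it is bounded,
has a bounded Lipschitz gradient,
and is invariant under relabeling of the bosons
and under the symmetries of the cube.
The classical liquid, $S=0$, is admissible.
So is Attard's polynomial continuous occupancy with any even exponent
$\kappa$.
As $\kappa\to\infty$ at fixed $N$,
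that $S$ is uniformly bounded and converges almost everywhere to the
discrete form (\ref{Eq:wp}).
All momentum moments therefore converge.
A statement about the viscosity is said to hold for
\emph{discrete occupancy} if it holds for every limit point as
$\kappa\to\infty$.

In the limit of zero time step the QSMD equations are
\begin{align}
\dd q &= v\,\dd t , \qquad v = p-\nabla_p S , \nonumber\\
\dd p &= (f-\gamma v)\,\dd t+\sqrt{2\gamma}\,\dd{\cal B} ,
\label{Eq:EoM}
\end{align}
where ${\cal B}$ is standard Brownian motion.
In terms of Attard's stochastic parameter $\sigma$ and time step $\tau$,
the friction is $\gamma=\sigma^2/2k_\mathrm{B}T\tau$.

The adjoints of the gradients with respect to $\wp$ are
\begin{equation}
\nabla_q^*=-\nabla_q-f , \qquad \nabla_p^*=-\nabla_p+v .
\end{equation}
The generator of the motion is
\begin{align}
\cL &= A-\gamma\nabla_p^*\cdot\nabla_p , \nonumber\\
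A &= v\cdot\nabla_q+f\cdot\nabla_p
 = \nabla_p^*\cdot\nabla_q-\nabla_q^*\cdot\nabla_p . \label{Eq:A}
\end{align}
The operator $A$ is antisymmetric, and $\wp$ is stationary.
In the last form the singular quantity $\nabla_pS$ occurs only inside
$\nabla_p^*$, so it can be removed by integration by parts.
The configurational operator
$\cD\equiv\nabla_q^*\cdot\nabla_q$ will also be needed.

Let $Q$ be the orthogonal projector that subtracts the mean over
particles, and let $\bar p=Qp$.
By symmetry,
\begin{equation} \label{Eq:theta}
\langle p_\mu\bar p_\nu\rangle=\theta\,Q_{\mu\nu} ,
\qquad
\theta\equiv\tfrac12\langle(p_{1x}-p_{2x})^2\rangle .
\end{equation}
For the classical liquid $\theta=1$.

\subsection{Viscosity}

The shear stress is the symmetric part of the rate of change of the
momentum moment, with momenta measured from the center of mass,
\begin{align}
J&=\tfrac12\sum_j(\bar p_{jx}v_{jz}+\bar p_{jz}v_{jx})+W , \nonumber\\
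W&=-\sum_{i<j}u'(r_{ij})\,\frac{x_{ij}z_{ij}}{r_{ij}} .
\end{align}
Let $\se$ be $Q$ times the matrix that acts as
$(\hat{\bf x}\hat{\bf z}+\hat{\bf z}\hat{\bf x})/2$ on each particle.
It is symmetric and traceless, $|\se|^2=(N-1)/2$, and
\begin{equation} \label{Eq:J}
J=\nabla_p^*\cdot(\se p)+W .
\end{equation}
Reflection symmetry gives $\langle W\rangle=0$.

As in the simulations, the correlation function is taken along the
thermostatted trajectory. Define
\begin{equation}
\eta(\lambda)=\frac1V\int_0^\infty\dd t\;e^{-\lambda t}
\langle J(0)J(t)\rangle ,
\quad
\eta=\lim_{\lambda\to0}\eta(\lambda).
\end{equation}
The first of these is the running Green-Kubo integral averaged over an
exponentially distributed observation time with mean $1/\lambda$.

Let $w$ solve $(\lambda-\cL)w=J$. Then
\begin{equation} \label{Eq:energy}
V\eta(\lambda)=\langle Jw\rangle
=\lambda\|w\|^2+\gamma\|\nabla_pw\|^2 ,
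\end{equation}
and for a test function $h$,
\begin{equation} \label{Eq:weak}
\langle Jh\rangle=\lambda\langle wh\rangle
+\gamma\langle\nabla_pw\cdot\nabla_ph\rangle+\langle w\,Ah\rangle .
\end{equation}
Appendix~\ref{Sec:Exist} justifies these identities,
for the test functions used below, in the presence of the singular core.
It also shows that the limit $\eta$ exists.

\subsection{Upper and Lower Bounds} \label{Sec:Bounds}

Let $\phi(q)$ be a translation invariant function in the domain of $\cD$.
Gradients of functions of $q$ alone are written $\nabla$.
Put $g=p\cdot\nabla\phi$ and $E_\phi=\se+\nabla\nabla\phi$.
Equations (\ref{Eq:A}) and (\ref{Eq:J}) give
\begin{equation} \label{Eq:JAg}
J+Ag=\nabla_p^*\cdot(E_\phi p)+W-\cD\phi .
\end{equation}
Since $g$ is odd in $p$ and $J$ is even, $\langle Jg\rangle=0$.
Adding equation (\ref{Eq:weak}) with $h=g$ to
$V\eta(\lambda)=\langle Jw\rangle$ yields
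\begin{align}
V\eta(\lambda)={}&\langle w\,(W-\cD\phi+\lambda g)\rangle \nonumber\\
&+\langle\nabla_pw\cdot(E_\phi p+\gamma\nabla\phi)\rangle .
\end{align}
By the Cauchy-Schwarz inequality and equation (\ref{Eq:energy}),
\begin{align}
V\eta(\lambda)\le{}&\lambda^{-1}\|W-\cD\phi+\lambda g\|^2 \nonumber\\
&+\gamma^{-1}\|E_\phi p+\gamma\nabla\phi\|^2 .
\end{align}
The cross terms vanish by parity in $p$.
Translation invariance gives $Q\nabla\phi=\nabla\phi$ and
$E_\phi Q=E_\phi$, so equation (\ref{Eq:theta}) evaluates the rest:
\begin{align}
V\eta(\lambda)\le{}&\gamma\|\nabla\phi\|^2
+\frac1\lambda\|W-\cD\phi\|^2 \nonumber\\
&+\frac\theta\gamma\|E_\phi\|^2+\lambda\theta\|\nabla\phi\|^2 .
\label{Eq:upper}
\end{align}

For a lower bound let $h$ be even in $p$, and suppose that
$Ah=\nabla_p^*\cdot F+F_0$ with $F$ even and $F_0$ odd.
Equation (\ref{Eq:weak}) becomes
\begin{equation}
\langle Jh\rangle=\langle w(\lambda h+F_0)\rangle
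+\langle\nabla_pw\cdot(\gamma\nabla_ph+F)\rangle .
\end{equation}
Apply $2XY\le X^2+Y^2$ to each term, and use equation (\ref{Eq:energy})
and parity. This gives
\begin{align}
V\eta(\lambda)\ge{}&2\langle Jh\rangle-\lambda\|h\|^2
-\gamma\|\nabla_ph\|^2 \nonumber\\
&-\frac1\gamma\|F\|^2-\frac1\lambda\|F_0\|^2 . \label{Eq:lower}
\end{align}

%
\section{Results}
\setcounter{equation}{0} \setcounter{subsubsection}{0}
%

\subsubsection{Viscosity at Zero Frequency}

Let $\psi(q)$ be the solution of $\cD\psi=W$ with zero mean.
By appendix~\ref{Sec:Exist} it exists, is unique,
and has square integrable first and second derivatives.
Uniqueness makes it translation invariant. Define
\begin{equation}
a=\frac{\|\nabla\psi\|^2}{V} ,\quad
b=\frac{\|E\|^2}{V} ,\quad
E=\se+\nabla\nabla\psi .
\end{equation}
These depend only on the classical Boltzmann distribution of positions.
The Brownian dynamics $\gamma\,\dd q=f\dd t+\sqrt{2\gamma}\,\dd{\cal B}$
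has generator $-\cD/\gamma$,
so its Green-Kubo viscosity is $\gamma\langle W\psi\rangle/V=\gamma a$.
Accordingly $\eta-\gamma a$ will be called the inertial part of the
viscosity.

\begin{theorem} \label{Th:1}
Fix $N$, $V$, and $T$. For every admissible $S$,
and also for discrete occupancy,
\begin{equation} \label{Eq:Th1a}
\gamma a<\eta\le\gamma a+\frac{\theta b}{\gamma}
\quad\mbox{for all }\gamma>0 ,
\end{equation}
and
\begin{equation} \label{Eq:Th1b}
\lim_{\gamma\to\infty}\gamma\,(\eta-\gamma a)=\theta b>0 .
\end{equation}
\end{theorem}

In ordinary units $\psi$ solves
$-(k_\mathrm{B}T\nabla^2+f\cdot\nabla)\psi=W$,
the constant $b$ acquires a factor of $k_\mathrm{B}T$,
and equation (\ref{Eq:Th1a}) is equation (\ref{Eq:main}).

\emph{Proof.}
For the upper bound put $\phi=\psi$ in equation (\ref{Eq:upper})
and let $\lambda\to0$.

To see that $b>0$, suppose that $E=0$.
Then $\nabla\nabla\psi=-\se$ away from collisions.
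Carrying particle 1 once around the periodic box in the $x$-direction
would change $\nabla\psi$ by a non-zero vector, which is impossible.

For the lower bound, note that the momentum distribution is a bounded
perturbation of a Gaussian.
It therefore satisfies the Poincar\'e inequality with constant
$C_S=e^{\sup S-\inf S}$ (the argument of Holley and Stroock 1987).
Hence there are odd functions $\chi_\mu(p)$ with
\begin{equation}
\nabla_p^*\cdot\nabla_p\chi_\mu=\bar p_\mu ,
\qquad \|\nabla_p\chi_\mu\|^2\le C_S\theta .
\end{equation}
Multiplying the first of these by $p_\nu$ and averaging gives
$\langle\partial\chi_\mu/\partial p_\nu\rangle=\theta Q_{\mu\nu}$.

Let $B(q)=QB(q)Q$ be a smooth symmetric matrix that vanishes near
collisions, and let $y_\mu=\nabla_q^*\cdot B_{\cdot\mu}$, so that $Qy=y$.
Choose
\begin{equation}
h=\gamma\psi+\frac{K}{2\gamma} ,
\qquad K=p\cdot Bp-\theta\,\mathrm{tr}B .
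\end{equation}
The momentum average of $K$ vanishes at each $q$.
By equation (\ref{Eq:A}), $Ah=\nabla_p^*\cdot F$ with
\begin{equation}
F=\gamma\nabla\psi+\frac{G}{\gamma} ,
\quad
G=\tfrac12\nabla_qK-\sum_\mu y_\mu\nabla_p\chi_\mu .
\end{equation}
The momentum average of $G$ is $-\theta y$. It follows that
\begin{align}
\langle\nabla\psi\cdot G\rangle
&=-\theta\langle\nabla\nabla\psi:B\rangle ,\nonumber\\
\langle Jh\rangle
&=\gamma Va+\theta\langle\se:B\rangle/\gamma ,\nonumber\\
\|\nabla_ph\|^2&=\theta\|B\|^2/\gamma^2 .
\end{align}
Insert these in equation (\ref{Eq:lower}) with $F_0=0$,
and let $\lambda\to0$:
\begin{equation} \label{Eq:lowB}
V(\eta-\gamma a)\ge\frac\theta\gamma
\left[2\langle E:B\rangle-\|B\|^2\right]-\frac{\|G\|^2}{\gamma^3} .
\end{equation}
The bracket equals $\|E\|^2-\|E-B\|^2$,
and $B$ can approximate $E$ arbitrarily well in norm.
With the upper bound this proves equation (\ref{Eq:Th1b}).
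Since $G$ is linear in $B$, optimizing the scale of $B$ gives
\begin{equation} \label{Eq:lowopt}
V(\eta-\gamma a)\ge
\frac{\theta^2\langle E:B\rangle^2}
{\gamma\theta\|B\|^2+\|G\|^2/\gamma} ,
\end{equation}
which is positive when $B$ is close to $E$.
Finally, $C_S$ and the momentum moments are bounded as
$\kappa\to\infty$, and hence so is $\|G\|$.
All the inequalities therefore pass to discrete occupancy.
This completes the proof.

For the ideal gas $\psi=0$, and $B=\se$ gives $G=0$.
The two bounds then coincide at every friction:
$\eta=\theta(N-1)/2\gamma V$.

The theorem also applies to the classical liquid.
The purely classical quantity
$\theta_\mathrm{c}(\gamma)\equiv\gamma(\eta_\mathrm{cl}-\gamma a)/b$
consequently lies in $(0,1]$ and tends to one as $\gamma\to\infty$.
Hence
\begin{equation} \label{Eq:ratio}
0<\frac{\eta_\mathrm{qu}-\gamma a}{\eta_\mathrm{cl}-\gamma a}
\le\frac{\theta}{\theta_\mathrm{c}(\gamma)} ,
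\quad
\lim_{\gamma\to\infty}
\frac{\eta_\mathrm{qu}-\gamma a}{\eta_\mathrm{cl}-\gamma a}=\theta .
\end{equation}
At any friction, $\theta<\theta_\mathrm{c}(\gamma)$ guarantees that
the quantum liquid is the less viscous.

Attard (2023) neither symmetrized the stress nor subtracted the
center of mass momentum.
The derivation of equation (\ref{Eq:upper}) still applies to that stress.
The antisymmetric part adds $\theta(N-1)/2\gamma V$ to the upper bound,
and the center of mass adds
$\langle(\sum_jp_{jx})^2\rangle/\gamma NV$.

\subsubsection{Momentum Variance}

Let $\Lambda$ be the thermal wavelength and
$g_s(z)=\sum_{\ell\ge1}z^\ell/\ell^s$.
Define $z$ by $g_{3/2}(z)=\rho\Lambda^3$ if $\rho\Lambda^3<\zeta(3/2)$,
and by $z=1$ otherwise.

\begin{theorem} \label{Th:2}
For discrete occupancy, $0<\theta<1$ for all $N\ge2$, $V$, and $T$.
In the thermodynamic limit
\begin{equation} \label{Eq:Th2}
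\theta\to\frac{g_{5/2}(z)}{\rho\Lambda^3}<1 .
\end{equation}
If $\Delta\le1$, then $\|p\cdot\se p\|^2\le CN$
with $C$ an absolute constant.
\end{theorem}

In the condensed regime the normal fraction of the ideal Bose gas is
$\rho_\mathrm{n}/\rho=\zeta(3/2)/\rho\Lambda^3$, and so
\begin{equation} \label{Eq:twofluid}
\theta\to\frac{\zeta(5/2)}{\zeta(3/2)}\,\frac{\rho_\mathrm{n}}{\rho}
\approx0.5135\,\frac{\rho_\mathrm{n}}{\rho} .
\end{equation}

\emph{Proof.}
The product $\prod N_{\bf n}!$ counts the permutations that keep every
boson in its cell.
The momentum distribution is therefore a mixture over permutations
(cf.\ Feynman 1953).
Given the permutation, different loops and different Cartesian
components are independent.

Let $\omega_n$ be the integral of $e^{-p_x^2/2}$ over the
one-dimensional cell $n$, and let $m_n$ and $s_n$ be the first and second
moments of $p_x$ within it.
A loop of length $\ell$ lies in cell $n$ with probability proportional to
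$\omega_n^\ell$, and its members are then independent.
Denote the average over $n$ by $[\,\cdot\,]_\ell$.
As $|n|$ increases, $\omega_n$ strictly decreases and $s_n$ strictly
increases.
Chebyshev's sum inequality gives $[s]_\ell<[s]_1=1$ for $\ell\ge2$.
The covariance of two bosons is $[m^2]_\ell\ge0$ if they share a loop,
and zero otherwise.
Thus $\theta=\langle p_{1x}^2\rangle-\langle p_{1x}p_{2x}\rangle<1$.
Its positivity is clear from equation (\ref{Eq:theta}).

Now let $\Delta\le1$. One has
\begin{equation}
\omega_n=e^{-n^2\Delta^2/2}\int_{-\Delta/2}^{\Delta/2}\dd x\;
e^{-x^2/2}\cosh(n\Delta x) .
\end{equation}
Since $1\le\cosh X\le e^{X^2/2}$, the ratio $\omega_n/\omega_0$ lies
between $e^{-n^2\Delta^2/2}$ and $e^{-3n^2\Delta^2/8}$.
Also $|m_n|\le3|n|\Delta/2$. With $t=\ell\Delta^2$,
\begin{equation}
\ell\,[m^2]_\ell\le\frac94\,
\frac{\sum_ntn^2e^{-3tn^2/8}}{\sum_ne^{-tn^2/2}}\le C ,
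\end{equation}
because the numerator is at most, and the denominator at least,
a constant times $\max(1,t^{-1/2})$.

Given the permutation, the covariance matrix $\mathsf{C}$ of the
$x$-momenta therefore has non-negative entries,
with row sums and eigenvalues at most $1+C$.
This has two consequences.
First, $\langle p_{1x}p_{2x}\rangle\le C/(N-1)$.
Second, $p\cdot\se p=\sum_j\bar p_{jx}\bar p_{jz}$ has conditional mean
square $\mathrm{tr}(Q\mathsf{C}Q\mathsf{C})\le(1+C)^2N$.

It remains to find $\langle p_{1x}^2\rangle$. Put
\begin{equation}
Z(\beta)=\frac{1}{N!\,\Delta^{3N}}\int\dd p\;e^{S-\beta p^2/2} .
\end{equation}
Replacing each momentum by the center of its cell turns this into the
canonical partition function $Z^\mathrm{id}(\beta)$ of the ideal Bose gas.
For each component, and for $0<\delta<1$,
$|p_x^2-n^2\Delta^2|\le\delta n^2\Delta^2+\Delta^2/\delta$.
Hence $N^{-1}\ln Z(\beta)$ lies between the two values
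\begin{equation}
N^{-1}\ln Z^\mathrm{id}\big(\beta(1\pm\delta)\big)
\mp\frac{3\beta\Delta^2}{2\delta} .
\end{equation}
The ideal free energy per particle has a thermodynamic limit that is
differentiable in $\beta$, with energy per particle
$3g_{5/2}(z)/2\rho\Lambda^3$ at $\beta=1$
(Pathria 1972 chapter~7, Ziff \emph{et al.}\ 1977).
Taking $N\to\infty$ and then $\delta\to0$ shows that $N^{-1}\ln Z$
has the same limit.
It is convex in $\beta$, so its derivative converges too.
This gives equation (\ref{Eq:Th2}), where the inequality follows from
$g_{5/2}(z)<g_{3/2}(z)\le\rho\Lambda^3$.
This completes the proof.

Theorems \ref{Th:1} and \ref{Th:2} show that for every $N$, density, and
temperature there is a friction above which
$\eta_\mathrm{qu}<\eta_\mathrm{cl}$.

\subsubsection{Thermodynamic Limit}

That friction could depend on $N$.
The next result removes this dependence for finite observation times.

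\begin{theorem} \label{Th:3}
Fix the pair potential, the temperature, and any $\rho_0>0$.
There is a constant $C$ such that, for discrete occupancy,
\begin{align}
&\left|\eta_\mathrm{cl}(\lambda)-\eta_\mathrm{qu}(\lambda)
-(1-\theta)\frac{N-1}{2\gamma V}\right| \nonumber\\
&\qquad\le\frac{C\rho}{\gamma^2}
\left(\lambda+\frac{\rho}{\lambda^3}\right) \label{Eq:Th3}
\end{align}
whenever $\rho\le\rho_0$, $\Delta\le1$, and $0<\lambda\le\gamma$.
The constant does not depend on $N$, $V$, or $\hbar$.
\end{theorem}

\emph{Proof.}
Define a reference value that is common to both liquids,
\begin{equation}
V\eta_0=\frac{\|W\|^2}{\lambda}
-\frac{\|\nabla W\|^2}{\gamma\lambda^2} ,
\end{equation}
and let
$\Theta=V\eta(\lambda)-V\eta_0-\theta|\se|^2/\gamma$.
Equation (\ref{Eq:upper}) with $\phi=W/\gamma\lambda$ gives
\begin{align}
\Theta\le{}&\frac{\|\cD W\|^2}{\gamma^2\lambda^3}
+\frac{\theta\|\nabla\nabla W\|^2}{\gamma^3\lambda^2} \nonumber\\
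&+\frac{\theta}{\gamma^2\lambda}
\left[\|\nabla W\|^2-2\langle f\cdot\se\nabla W\rangle\right] ,
\end{align}
where
$\langle\se:\nabla\nabla W\rangle=-\langle f\cdot\se\nabla W\rangle$
has been used.
In equation (\ref{Eq:lower}) take
\begin{equation}
h=\frac W\lambda+\frac{p\cdot\se p}{2\gamma} ,\quad
F=\frac{\nabla W}{\lambda} ,\quad
F_0=\frac{f\cdot\se p}{\gamma} .
\end{equation}
Then $\langle Jh\rangle=\|W\|^2/\lambda+\theta|\se|^2/\gamma$, and
\begin{equation}
\Theta\ge-\frac{\lambda\|p\cdot\se p\|^2}{4\gamma^2}
-\frac{\theta\|\se f\|^2}{\gamma^2\lambda} .
\end{equation}
Both bounds pass to the limit $\kappa\to\infty$.
In either liquid $\theta\le1$ and $\|p\cdot\se p\|^2\le CN$.
Appendix~\ref{Sec:Static} proves that
\begin{equation} \label{Eq:static}
\|f\|^2+\|\nabla W\|^2+\|\nabla\nabla W\|^2+\|\cD W\|^2\le CN\rho .
\end{equation}
Using $\lambda\le\gamma$ and $\lambda^{-1}\le\lambda+\lambda^{-3}$,
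one obtains $|\Theta|\le CN\gamma^{-2}(\lambda+\rho\lambda^{-3})$
for both liquids.
Subtraction cancels $\eta_0$ and completes the proof.

The term $\|W\|^2$ has cancelled,
so no assumption about the decay of correlations is needed.
The theorem holds at liquid densities and also at phase coexistence.
Take $C\ge1$ and $\lambda=\rho^{1/4}$.
Then $\eta_\mathrm{cl}(\lambda)-\eta_\mathrm{qu}(\lambda)$
is bounded below by a positive number in the thermodynamic limit
as soon as
\begin{equation}
\gamma>\frac{4C\rho^{1/4}}{1-g_{5/2}(z)/\rho\Lambda^3} .
\end{equation}
At fixed $\rho\Lambda^3$ this threshold tends to zero with the density.

%
\section{Conclusion}
\setcounter{equation}{0} \setcounter{subsubsection}{0}
%

\subsubsection{Limitations of the Results}

The theorems concern the QSMD model.
Like that model, they omit the commutation function and position
permutation loops, and they are not theorems about real helium.
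They assume a smooth cut-off for the potential and zero time step.

The upper bound (\ref{Eq:main}) diverges as $\gamma\to0$ at fixed
$\theta$, so nothing is proved for the unthermostatted motion.
The simulations of Attard (2023) used a weak thermostat,
$\gamma/m=0.02$--$0.5$ in Lennard-Jones units.
The bounds hold there, but deciding whether
$\theta<\theta_\mathrm{c}(\gamma)$ requires classical data
that have not been computed.

Theorem~\ref{Th:1} is at zero frequency and finite $N$,
whereas theorem~\ref{Th:3} is uniform in $N$ at finite observation time.
To combine the two limits one needs $a$ and $b$ to stay bounded as
$N\to\infty$.
This is a question about the classical Brownian fluid,
and it is not settled here.

\subsubsection{Results for the Condensed Liquid}

The viscosity splits into a Brownian part, which Bose statistics does not
affect, and a positive inertial part.
At large friction the inertial part is reduced from its classical value
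by exactly the factor $\theta$,
and at every friction it is at most $\theta mb/\gamma$.
This gives a precise form to the finding of Attard (2023) that the
viscosity of the condensed liquid is reduced but remains positive.

At the lowest temperature of that study $\rho\Lambda^3=2.70$,
for which equation (\ref{Eq:twofluid}) gives $\theta=0.50$.
The kinetic energies tabulated there are 0.45--0.51 of the classical
value.

With the friction $\gamma=(\theta mb/a)^{1/2}$,
the total viscosity obeys
\begin{equation}
\eta\le2\sqrt{\theta mab} .
\end{equation}
Suppose that $a$ and $b$ are bounded in the thermodynamic limit,
and that $\rho\Lambda^3$ is increased with the classical state fixed.
Then the inertial part at fixed friction vanishes at least as fast as
$\rho_\mathrm{n}/\rho$,
and the total viscosity at the above friction vanishes at least as fast
as $(\rho_\mathrm{n}/\rho)^{1/2}$.

\subsubsection{Molecular Interpretation}

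Eliminating the velocity from equations (\ref{Eq:EoM}) gives
\begin{equation}
\gamma\,\dd q+\dd p=f\,\dd t+\sqrt{2\gamma}\,\dd{\cal B} .
\end{equation}
The permutation entropy has dropped out.
However large the spikes in velocity,
the position departs from the Brownian equation only through $p/\gamma$.
This is why the variance of the momentum controls the viscosity.

The field $\nabla\psi$ is the displacement that must be added to an
imposed shear to keep the positions in equilibrium.
It describes atoms stepping around one another,
and $E$ is the total rate of strain of that motion.
The inertial term is the dissipation due to carrying momentum through
this strain.
Condensed bosons do collide, as Landau insisted,
and they contribute in full to $a$ and $b$.
But they carry almost no momentum,
and so they make almost no contribution to $\theta$.

\section*{References}

\begin{list}{}{\itemindent=-0.5cm \parsep=.5mm \itemsep=.5mm}

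\item
Attard P 2023
Quantum stochastic molecular dynamics simulations of the viscosity of
superfluid helium
arXiv:2306.07538

\item
Attard P 2024
The molecular nature of superfluidity: Viscosity of helium from quantum
stochastic molecular dynamics simulations over real trajectories
arXiv:2409.19036

\item
Attard P 2025
Introduction to the modern theory of Bose-Einstein condensation,
superfluidity, and superconductivity
arXiv:2511.08953

\item
Baudoin F, Gordina M and Herzog D P 2021
Gamma calculus beyond Villani and explicit convergence estimates for
Langevin dynamics with singular potentials
arXiv:1907.03092

\item
Bernard E, Fathi M, Levitt A and Stoltz G 2022
Hypocoercivity with Schur complements
arXiv:2003.00726

\item
Dolbeault J, Mouhot C and Schmeiser C 2015
Hypocoercivity for linear kinetic equations conserving mass
\emph{Trans.\ Amer.\ Math.\ Soc.}\ {\bf 367} 3807

\item
Feynman R P 1953
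Atomic theory of the $\lambda$ transition in helium
\emph{Phys.\ Rev.}\ {\bf 91} 1291

\item
Friedrichs K O 1944
The identity of weak and strong extensions of differential operators
\emph{Trans.\ Amer.\ Math.\ Soc.}\ {\bf 55} 132

\item
Hairer M and Pavliotis G A 2008
From ballistic to diffusive behavior in periodic potentials
arXiv:0707.2352

\item
Herzog D P and Mattingly J C 2019
Ergodicity and Lyapunov functions for Langevin dynamics with singular
potentials
arXiv:1711.02250

\item
Holley R and Stroock D 1987
Logarithmic Sobolev inequalities and stochastic Ising models
\emph{J.\ Stat.\ Phys.}\ {\bf 46} 1159

\item
Huang L-J, Mao Y-H and Wang T 2021
Variational principles for asymptotic variance of general Markov processes
arXiv:2106.00324

\item
Komorowski T, Landim C and Olla S 2012
\emph{Fluctuations in Markov Processes} (Heidelberg: Springer)

\item
Landau L D 1941
Theory of the superfluidity of helium II
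\emph{Phys.\ Rev.}\ {\bf 60} 356

\item
London F 1938
The $\lambda$-phenomenon of liquid helium and the Bose-Einstein degeneracy
\emph{Nature} {\bf 141} 643

\item
Pathria R K 1972
\emph{Statistical Mechanics} (Oxford: Pergamon Press)

\item
Ruelle D 1970
Superstable interactions in classical statistical mechanics
\emph{Commun.\ Math.\ Phys.}\ {\bf 18} 127

\item
Stoltz G and Trstanova Z 2018
Langevin dynamics with general kinetic energies
arXiv:1609.02891

\item
Tisza L 1938
Transport phenomena in helium II
\emph{Nature} {\bf 141} 913

\item
Ye X, Wang Y and Zhang Z 2026
Asymptotic variance and quantitative central limit theorem for
underdamped Langevin dynamics on Riemannian manifolds
arXiv:2611.40263

\item
Ziff R M, Uhlenbeck G E and Kac M 1977
The ideal Bose-Einstein gas, revisited
\emph{Phys.\ Rep.}\ {\bf 32} 169

\end{list}

\appendix
%
\section{Existence of the Solutions} \label{Sec:Exist}
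\setcounter{equation}{0} \setcounter{subsubsection}{0}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}
%

This appendix supplies the analytic facts used at fixed $N$,
and its constants may depend on $N$, $V$, $\gamma$, and $S$.
The arguments follow established lines for singular potentials
(Herzog and Mattingly 2019, Baudoin \emph{et al.}\ 2021).
A test function is smooth, with compact support away from collisions.

\subsubsection{The Force near a Collision}

Let $r_*$ be the smallest pair separation.
Choose $d<L/2N$ so small that $-ru'(r)\ge cr^{-12}$ for $r\le d$.
If $r_*<d$, link all pairs closer than $d$,
and let ${\cal C}$ be the cluster that contains the closest pair.
Its diameter is less than $L/2$, so it can be unwrapped.
For any $i\in{\cal C}$,
\begin{align}
\sum_{j\in{\cal C}}({\bf q}_j-{\bf q}_i)\cdot{\bf f}_j
&=-\sum_{j<k\in{\cal C}}r_{jk}u'(r_{jk})+{\cal O}(1) \nonumber\\
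&\ge cr_*^{-12}-C .
\end{align}
Hence $|f|\ge c'r_*^{-12}-C$.
Since $|\nabla\nabla U|\le Cr_*^{-14}$, for every $\varepsilon>0$
\begin{equation} \label{Eq:Hess}
|\nabla\nabla U|\le\varepsilon|f|^2+C_\varepsilon .
\end{equation}
For a test function $\phi(q)$, integration by parts gives
$\langle\phi^2(|f|^2-\nabla^2U)\rangle
=-2\langle\phi f\cdot\nabla\phi\rangle$.
Therefore
\begin{equation} \label{Eq:Hardy}
\|f\phi\|^2\le C\left(\|\nabla\phi\|^2+\|\phi\|^2\right) .
\end{equation}

\subsubsection{The Configurational Equation}

Let $\xi(t)$ be a smooth cut-off that equals one for $t\le1$
and zero for $t\ge2$, and put $\xi_n=\xi(U/n)$.
Suppose that $\phi\in L^2$ solves $(1+\cD)\phi=0$ away from collisions.
It is smooth by elliptic regularity, and
\begin{equation} \label{Eq:cut}
\|\xi_n\phi\|^2+\|\nabla(\xi_n\phi)\|^2=\|\phi\nabla\xi_n\|^2 .
\end{equation}
Where $U\le2n$ one has $|f|\le Cn^{13/12}$,
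so $|\nabla\xi_n|^2\le Cn^{1/6}$.
Equations (\ref{Eq:Hardy}) and (\ref{Eq:cut}) then give
$\|f\xi_{2n}\phi\|^2\le Cn^{1/6}$.
But $|\nabla\xi_n|\le C|f|\xi_{2n}/n$,
so the right side of equation (\ref{Eq:cut}) is ${\cal O}(n^{-11/6})$.
Thus $\phi=0$, and $\cD$ is essentially self-adjoint on test functions.
In particular $1$ and $W$ lie in its domain.

Because $|f|$ diverges at collisions, equation (\ref{Eq:Hardy}) and
Rellich's theorem show that $\cD$ has a compact resolvent.
The collision-free configurations form a connected set,
so the kernel consists of the constants and there is a spectral gap.
Two integrations by parts give Bochner's identity,
\begin{equation} \label{Eq:Boch}
\|\cD\phi\|^2=\|\nabla\nabla\phi\|^2
+\langle\nabla\phi\cdot\nabla\nabla U\cdot\nabla\phi\rangle .
\end{equation}
Bound the last term with equation (\ref{Eq:Hess}),
and apply equation (\ref{Eq:Hardy}) to each component of $\nabla\phi$.
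For small $\varepsilon$ this gives
$\|\nabla\nabla\phi\|^2\le C(\|\cD\phi\|^2+\|\nabla\phi\|^2)$.
Hence every $\phi$ in the domain is a limit of test functions in all of
these norms. If it has zero mean, then
\begin{equation} \label{Eq:H2}
\|\phi\|+\|\nabla\phi\|+\|\nabla\nabla\phi\|\le C\|\cD\phi\| .
\end{equation}

\subsubsection{The Phase Space Equation}

The function $H=U+p^2/2-S$ has compact sublevel sets
and satisfies $AH=0$ and $\cL H\le C$.
The trajectories therefore exist for all time.

Suppose that $w\in L^2$ is orthogonal to $(\lambda-\cL)h$ for all test
functions $h$.
Then $(\lambda+A+\gamma\nabla_p^*\cdot\nabla_p)w=0$ in the sense of
distributions.
The second order coefficients are constant and the first order ones are
locally Lipschitz.
By the lemma of Friedrichs (1944), a mollification of $w$ satisfies the
same equation up to an error that tends to zero locally in $L^2$.
Multiply by the mollified $w$ times $\tilde\xi_n^2$,
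where $\tilde\xi_n=\xi(H/n)$, and average.
The term in $A$ vanishes because $A\tilde\xi_n=0$.
Removing the mollification leaves
\begin{equation}
\lambda\|\tilde\xi_nw\|^2\le\gamma\|w\nabla_p\tilde\xi_n\|^2
\le C\|w\|^2/n .
\end{equation}
Thus $w=0$, and the test functions are a core for the generator.

Equations (\ref{Eq:energy}) and (\ref{Eq:weak}) hold when $w$ is a test
function, and so they hold in general by closure.
The functions $g$ and $h$ in the text are polynomials in $p$.
They are reached by cutting off the Gaussian tails and approximating
their coefficients as in the preceding subsection.

Finally, let $J$ be any function in $L^2$ with zero mean.
Let $\bar w(q)$ be the momentum average of $w$,
and solve $\cD\phi=\bar w$.
Equation (\ref{Eq:weak}) with $h=p\cdot\nabla\phi$ reads
\begin{align}
\|\bar w\|^2={}&\langle(\lambda w-J)h\rangle \nonumber\\
&+\langle\nabla_pw\cdot(\gamma\nabla\phi+\nabla\nabla\phi\,p)\rangle .
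\end{align}
With equation (\ref{Eq:H2}) and $\lambda\|w\|\le\|J\|$, this gives
$\|\bar w\|\le C(\|J\|+\|\nabla_pw\|)$.
The Poincar\'e inequality gives $\|w-\bar w\|\le C\|\nabla_pw\|$,
and equation (\ref{Eq:energy}) gives
$\gamma\|\nabla_pw\|^2\le\|J\|\,\|w\|$.
Together these imply $\|w\|\le C\|J\|$ uniformly in $\lambda$.
By the resolvent identity $w$ converges as $\lambda\to0$,
and so $\eta$ exists.

%
\section{Static Averages Uniform in System Size} \label{Sec:Static}
\setcounter{equation}{0} \setcounter{subsubsection}{0}
%

This appendix proves equation (\ref{Eq:static}) by a superstability
argument in the spirit of Ruelle (1970).
The constants depend only on $u$, $T$, and $\rho_0$.
A neighbor of a particle is another particle closer than $R$.
Let $\nu_i$ be the number of neighbors of $i$,
let ${\cal N}$ be the number of particles with $\nu_i\ge1$, and put
\begin{equation}
U_i=\sum_{j\ne i}u(r_{ij}) ,\qquad
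Y_i=\sum_{j:\,0<r_{ij}<R}r_{ij}^{-12} .
\end{equation}
Write $U_i^+=\max(U_i,0)$.

The first and second derivatives of the pair terms in $U$ and $W$ are
bounded by $Cr^{-14}$, and their sum over the neighbors of $i$ is at most
$CY_i^{7/6}$.
Each $Y_i$ is either zero or at least $R^{-12}$.
Hence $|f|^2$, $|\nabla W|^2$, and $|\nabla\nabla W|^2$ are all at most
$C\sum_iY_i^4$.
So too is
\begin{equation}
|\nabla W\cdot\nabla\nabla U\cdot\nabla W|
\le C\sum_iY_i^{7/6}|\nabla_iW|^2 .
\end{equation}
In view of equation (\ref{Eq:Boch}), it suffices to show that
$\langle\sum_iY_i^4\rangle\le CN\rho$.

\emph{Conditional density.}
Fix all particles except the first,
and choose $d$ with $4\pi d^3\rho_0/3=1/2$.
The points farther than $d$ from the fixed particles fill a volume of at
least $V/2$.
The mean of $U_1$ over them is at most
$2\rho_0\int_{r>d}|u|\,\dd^3r$.
By Jensen's inequality $\int\dd{\bf q}_1\,e^{-U_1}\ge cV$,
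and so the conditional density of ${\bf q}_1$ is at most $Ce^{-U_1}/V$.
The positions at which it has a neighbor fill a volume of at most $CN$.
Hence for any $M>0$,
\begin{equation} \label{Eq:cond}
\langle(U_1^+)^4\rangle\le C\rho ,\quad
\mathrm{Prob}(1\le\nu_1\le M)\le C_M\rho .
\end{equation}
The second bound uses $U_1\ge-C\nu_1$.

\emph{Packing.}
For $r<R$ one has $u(r)\ge cr^{-12}-c'$, and therefore
\begin{equation} \label{Eq:YU}
cY_i\le U_i^++c'\nu_i .
\end{equation}
Divide the box into cubes of side $\delta<R/2$.
Let $n_\alpha$ count the particles in cube $\alpha$ that have a neighbor.
Each cube is within range $R$ of at most $k=C\delta^{-3}$ cubes.
By H\"older's inequality,
\begin{equation}
\sum_i\nu_i^4\le\sum_\alpha n_\alpha
\Big(\sum_{\alpha'\sim\alpha}n_{\alpha'}\Big)^4
\le k^4\sum_\alpha n_\alpha^5 .
\end{equation}
For particle $i$ in cube $\alpha$,
$n_\alpha\le1+(\sqrt3\,\delta)^{12}Y_i$.
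Summing the fourth power of this over the particles with a neighbor gives
\begin{equation}
\sum_i\nu_i^4\le C\delta^{-12}{\cal N}+C\delta^{36}\sum_iY_i^4 .
\end{equation}
Insert this in the fourth power of equation (\ref{Eq:YU}).
If $\delta$ is within a factor of two of a sufficiently small constant,
the last term can be absorbed. Then for every configuration
\begin{equation} \label{Eq:pack}
\sum_i(Y_i^4+\nu_i^4)\le C_1\Big[{\cal N}+\sum_i(U_i^+)^4\Big] .
\end{equation}

\emph{Counting.}
At most $M^{-4}\sum_i\nu_i^4$ particles have $\nu_i>M$.
Choose $M^4=2C_1$.
Equations (\ref{Eq:cond}) and (\ref{Eq:pack}) give
$\langle{\cal N}\rangle\le CN\rho+\langle{\cal N}\rangle/2$.
Thus $\langle{\cal N}\rangle\le CN\rho$,
and the average of equation (\ref{Eq:pack}) is the required bound.

%
\section{The Hopping Rule with Reduced Force} \label{Sec:Hop}
\setcounter{equation}{0} \setcounter{subsubsection}{0}
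%

In the single-boson rule of Attard (2024) the momenta lie on the lattice
and $\dot q=p$.
In the limit of zero time step, $p_{j\alpha}$ hops by $\Delta$ in the
direction of the force at the rate
\begin{equation}
\frac{|f_{j\alpha}|}{\Delta\,N_{(j)}}
\left[1-\frac\Delta2\,p_{j\alpha}\,\mathrm{sign}f_{j\alpha}\right] ,
\end{equation}
where $N_{(j)}$ is the occupancy of the state of boson $j$.
There are also dissipative hops that do not depend on the positions.

Start from the lattice form of equation (\ref{Eq:wp}),
and consider the rate of change of $\langle f_{1x}p_{1x}\rangle$.
The motion of the positions contributes
$\theta\langle\partial f_{1x}/\partial q_{1x}\rangle
=-\theta\langle f_{1x}^2\rangle$.
The second term in the bracket averages to zero by parity,
and the dissipative hops contribute nothing because
$\langle f_{1x}\rangle=0$. Hence
\begin{equation} \label{Eq:drift}
\frac{\dd}{\dd t}\langle f_{1x}p_{1x}\rangle
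=\langle f_{1x}^2\rangle
\left[\langle1/N_{(1)}\rangle-\theta\right] .
\end{equation}

Now $N\langle1/N_{(1)}\rangle$ is the mean number of occupied states.
State ${\bf n}$ is occupied with probability
$e^{-\Delta^2n^2/2}Z^\mathrm{id}_{N-1}/Z^\mathrm{id}_N$,
and $Z^\mathrm{id}_{N-1}\le Z^\mathrm{id}_N$.
In the thermodynamic limit $\langle1/N_{(1)}\rangle$ is therefore at most
$1/\rho\Lambda^3$.
The proof of equation (\ref{Eq:Th2}) applies equally on the lattice,
and in the condensed regime it gives
$\theta\to\zeta(5/2)/\rho\Lambda^3\approx1.34/\rho\Lambda^3$.
For all large systems in that regime equation (\ref{Eq:drift}) is
strictly negative, and so the distribution is not stationary.

\end{document}
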